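\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\gamma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The sharp moment condition for universality of GMC]{A necessary and
sufficient moment condition in the invariance principle for Gaussian
multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
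The random Fourier series with i.i.d.\ coefficients is a basic example of a
non-Gaussian log-correlated field. When the coefficients have all exponential
moments, work of Kim and Kriechbaum and of Basu Roy Chowdhury and Ganguly shows
that its sub-critical multiplicative chaos can be coupled with Gaussian
multiplicative chaos (GMC) so that the two measures are equivalent. We determine
exactly which coefficient laws obey this invariance principle. We first
construct the chaos, in the whole sub-critical regime, for every coefficient
$\xi$ of mean zero and variance one. If $\E[\xi^2\log_+|\xi|]<\infty$, a single
coupling makes it equivalent to GMC at all sub-critical parameters
simultaneously. If $\E[\xi^2\log_+|\xi|]=\infty$, it is singular to GMC under
every coupling, and indeed to every measure with polynomial Fourier decay. The
main ingredient is a polynomial rate of convergence, valid under two moments,
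for a self-normalized version of the chaos.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction and main results}

This paper asks how much integrability a random Fourier series needs for its
exponential to look Gaussian. We begin with the model and what is known about it.

\subsection{Multiplicative chaos of random Fourier series}
Gaussian multiplicative chaos (GMC), constructed by Kahane \cite{Kah}, is the
random measure obtained as a renormalized exponential of a log-correlated
Gaussian field. It is expected to describe the exponentials of many non-Gaussian
fields too. A strong way to make this precise is to couple the non-Gaussian
chaos with a GMC so that the two have the same null sets. For random Euler
products this was done in \cite{SW,HKK}.

We study the random Fourier series. Write $\e(s)=(\cos2\pi s,\sin2\pi s)$, and
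for a sequence $c=(c_k)_{k\ge1}$ in $\R^2$ put
\[
 S_{n,c}(t)=\sum_{k=1}^n\frac{\ip{c_k}{\e(kt)}}{\sqrt k},\qquad t\in[0,1].
\]
Let $a_k=(a_k^{(1)},a_k^{(2)})$, where all the coordinates are independent
copies of a variable $\xi$ with
\begin{equation}\label{eq:two}
 \E\xi=0,\qquad \E\xi^2=1.
\end{equation}
When $\xi$ is standard Gaussian we write $g$ in place of $a$. Under the further
assumption
\begin{equation}\label{eq:exp}
 \E e^{\lambda\xi}<\infty\quad\text{for all }\lambda\in\R,
\end{equation}
Junnila \cite{Jun} proved that $e^{\g S_{n,a}(t)}\,dt/\E e^{\g S_{n,a}(t)}$ has
a non-trivial limit for $\g$ in the sub-critical range $(0,\sqrt2)$. Kim and
Kriechbaum \cite{KK} then showed that for each $\g\in(1,\sqrt2)$ one can couple
$a$ and $g$ so that the two limits are mutually absolutely continuous. Basu Roy
Chowdhury and Ganguly \cite[Theorem 1.1]{BG} extended this to each
$\g\in(0,\sqrt2)$ by means of a high dimensional central limit theorem. Both
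invariance principles assume \eqref{eq:exp}, and both concern one value of $\g$
at a time.

\subsection{The sharp moment condition}
By analogy with Donsker's theorem, one might expect \eqref{eq:two} alone to
suffice. We show that it suffices for the existence of the chaos but not for the
invariance principle, and we identify the missing condition.

Since $\E e^{\g S_{n,a}(t)}$ may now be infinite, we normalize by a truncated
variance:
\begin{equation}\label{eq:mu}
 \mu_{n,\g,a}(dt)=\exp\Big(\g S_{n,a}(t)-\frac{\g^2}2V_n\Big)dt,\qquad
 V_n=\sum_{k=1}^n\frac{\E[\xi^2;\,\xi^2\le k]}{k}.
\end{equation}
Under \eqref{eq:exp}, the $k$th term contributes $\g^2/(2k)+O(k^{-3/2})$ to
$\log\E e^{\g S_{n,a}(t)}$, so $\log\E e^{\g S_{n,a}(t)}-\g^2V_n/2$ converges
uniformly in $t$. In that case our limit differs from the one in
\cite{Jun,KK,BG} only by a deterministic, positive, continuous factor.

\begin{theorem}[Existence]\label{thm:exist}
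Assume \eqref{eq:two}. Almost surely, for all $\g\in(0,\sqrt2)$, the measures
$\mu_{n,\g,a}$ converge weakly to a finite measure $\mu_{\g,a}$ with support
$[0,1]$.
\end{theorem}

For a finite measure $\nu$ on $[0,1]$ let
$\widehat\nu(q)=\int e^{-2\pi iqt}\nu(dt)$, $q\in\Z$. We say that $\nu$ has
\emph{polynomial Fourier decay} if $\widehat\nu(q)=O(|q|^{-\varepsilon})$ for
some $\varepsilon>0$. Our main result is the following dichotomy.

\begin{theorem}[Sharp universality of GMC]\label{thm:main}
Assume \eqref{eq:two}.
\begin{enumerate}
\item[(i)] If $\E[\xi^2\log_+|\xi|]<\infty$, there is a coupling of $a$ and $g$
under which, almost surely,
\[
 \mu_{\g,g}\ll\mu_{\g,a}\ll\mu_{\g,g}\qquad\text{for all }\g\in(0,\sqrt2).
\]
\item[(ii)] If $\E[\xi^2\log_+|\xi|]=\infty$, then under every coupling of $a$
and $g$, almost surely,
\[
 \mu_{\g,a}\perp\mu_{\g',g}\qquad\text{for all }\g,\g'\in(0,\sqrt2).
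\]
In fact, almost surely there is a Borel set, determined by $a$, which carries
every $\mu_{\g,a}$ and is null for every measure with polynomial Fourier decay.
\end{enumerate}
\end{theorem}

For example, suppose that $\P(|\xi|>x)\asymp x^{-2}(\log x)^{-\alpha}$ with
$\alpha>1$, and that $\xi$ is standardized. The chaos always exists. It can be
made equivalent to GMC when $\alpha>2$, and is singular to GMC when
$\alpha\le2$.

The difference $\log n-V_n$ converges in case (i) and tends to infinity in case
(ii). Hence the same condition decides whether the usual normalization
$n^{-\g^2/2}$ gives a non-zero limit, much as in the Kesten--Stigum theorem.
Part (ii) says more: even after the normalization is corrected, the measure
lives on the wrong set.

Finite variance is itself necessary, whichever normalizing constants are used.

\begin{proposition}\label{prop:inf}
Let $\xi$ be any real random variable with $\E\xi^2=\infty$, and let $\g>0$. The
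probability measures proportional to $e^{\g S_{n,a}(t)}dt$ cannot converge
weakly, in probability, to a random measure whose Fourier coefficients almost
surely tend to zero. In particular, under no coupling do they have a limit that
is almost surely absolutely continuous with respect to $\mu_{\g',g}$ for some
$\g'\in(0,\sqrt2)$.
\end{proposition}

Theorems \ref{thm:exist} and \ref{thm:main} also hold on tori of any dimension;
see Section \ref{sec:dim}. We do not treat the critical value $\g=\sqrt2$.

The effect of heavy tails has been studied for a related object, the Taylor
coefficients of critical holomorphic chaos, by Gu and Zhang \cite{GZ} and by Guo
\cite{Guo2}; see also \cite{Guo1}. In \cite{Guo2} an $L^2\log L$ condition and
the variance lost to truncation appear in the almost sure size of those
coefficients. The question there is different from ours.

\subsection{Idea of the proof}
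Under two moments, a single coefficient of size close to $\sqrt k$ can change
the total mass appreciably, and \eqref{eq:mu} may converge very slowly. We remove
this effect by dividing the exponential of each Fourier mode by its own integral
over $[0,1]$. This is the normalization of the trigonometric chaos of Fan and
Meyer \cite{FM}, where the phases are uniform and the product is a martingale.
In our setting it need not be a martingale. We show nevertheless, using
Parseval's identity, that it converges at a polynomial rate, uniformly in $\g$
and over a large class of coefficient sequences (Proposition \ref{prop:rate}).
Both theorems are derived from this estimate.

For Theorem \ref{thm:main}(i) we make two comparisons. The $L^2\log L$ condition
allows us to truncate $a_k$ at height $k^{o(1)}$ at a finite total cost in
variance, and a Hellinger computation shows that this preserves null sets. We
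then couple the truncated sequence with $g$ one dyadic block at a time. Here we
use the idea of \cite{KK} that only thick points need to be matched, and the
Skorokhod embedding method of \cite{EMZ,BG}. We measure the error in a weighted
$L^2$ norm, with a weight that dominates the densities for all $\g$ at once.

For Theorem \ref{thm:main}(ii) we look at the part of the series formed by the
coefficients of size at least $k^{1/2-\delta}$. Its variance diverges precisely
when $\E[\xi^2\log_+|\xi|]=\infty$. At $\mu_{\g,a}$-typical points this part has
a drift proportional to its variance. But its frequencies are so sparse that its
terms are almost orthogonal under any measure with polynomial Fourier decay, and
such a measure sees no drift. Sub-critical GMC is one of these measures.

\subsection{Organization and conventions}
Section \ref{sec:exist} proves the rate of convergence and Theorem
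\ref{thm:exist}. Sections \ref{sec:ac} and \ref{sec:sing} prove the two parts of
Theorem \ref{thm:main}; the latter also covers infinite variance and higher
dimensions. Two auxiliary facts are proved in the Appendix.

Unlabeled integrals and the norms $\|\cdot\|_p$ refer to Lebesgue measure on
$[0,1]$, and $\mu\sim\nu$ means $\mu\ll\nu\ll\mu$. We fix $\g_1\in[1,\sqrt2)$,
and $\sup_\g$ is taken over $[0,\g_1]$. Statements about all $\g<\sqrt2$ follow
by letting $\g_1\uparrow\sqrt2$ along a sequence. The letter $C$ denotes
deterministic constants, which may depend on $\g_1$ and on the laws involved,
and $K$ denotes almost surely finite random constants.

\section{Chaos under two moments: Proof of Theorem \ref{thm:exist}}
\label{sec:exist}

\subsection{Self-normalized products}
For $x\in\R^2$ define
\[
 \Lambda(x)=\log\int_0^1e^{\ip{x}{\e(s)}}ds,\qquad
 P_x(s)=e^{\ip{x}{\e(s)}-\Lambda(x)}.
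\]
The function $\Lambda$ is the log-Laplace transform of a uniform point of the
unit circle. It is therefore radial, and
\begin{equation}\label{eq:Lam}
 0\le\Lambda(x)\le|x|,\quad 0\preceq\nabla^2\Lambda\preceq I,\quad
 |\nabla\Lambda(x)|\le|x|,\quad
 \big|\Lambda(x)-\tfrac14|x|^2\big|\le C|x|^4 .
\end{equation}
Given a sequence $c$ and a parameter $\g$, set
\[
 x_k=\frac{\g c_k}{\sqrt k},\qquad
 \Pi^{\g,c}_{M,n}(t)=\prod_{M<k\le n}P_{x_k}(kt),\qquad
 \Pi_n^{\g,c}=\Pi_{0,n}^{\g,c}.
\]
We drop superscripts when they are clear. Note that $\Pi_n^{\g,c}$ is a constant
multiple of $e^{\g S_{n,c}}$.

Call a family of random sequences $c$ \emph{admissible} if each sequence has
independent terms and, for every $\lambda>0$, the quantity
\begin{equation}\label{eq:adm}
 \sup_c\Big(\sqrt k\,|\E c_k|+\|\E c_kc_k^T-I\|
 +k^{-1/2}\,\E\big[|c_k|^3e^{\lambda|c_k|/\sqrt k}\big]\Big)
\end{equation}
is finite for each $k$ and tends to zero as $k\to\infty$. A sequence is
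admissible if it forms an admissible family by itself. In this section $c$ ranges
over an admissible family, and all constants are uniform over the family.

The condition \eqref{eq:adm} is termwise. So if $c,c'$ are admissible and the
pairs $(c_k,c'_k)$ are independent, then the \emph{spliced} sequences
$(c_1,\dots,c_M,c'_{M+1},c'_{M+2},\dots)$, $M\ge0$, form an admissible family.

For $|\g|\le3$, admissibility gives
\begin{equation}\label{eq:basic}
 |\E x_k|\le\frac Ck,\qquad
 \E\big[|x_k|^2e^{\lambda|x_k|}\big]\le\frac{C_\lambda}k,\qquad
 \E e^{\ip{x_k}{\e(s)}}\le1+\frac Ck .
\end{equation}
Moreover, for $p\in[1,2]$ and all $x\in\R^2$,
\[
 P_x(s)^p=1+p\ip{x}{\e(s)}+\frac{p^2}2\ip{x}{\e(s)}^2-\frac p4|x|^2
 +O\big(|x|^3e^{2|x|}\big).
\]
Hence $\E P_{x_k}(s)^p=1+(p(p-1)\g^2/2+o(1))/k$, uniformly in $s$ and
$\g\in[0,\g_1]$. It follows that for every $\eta>0$, $N\ge1$ and $0\le M\le N$,
\begin{equation}\label{eq:mom}
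 \E\,\Pi_{M,N}(t)^p\le C_\eta N^{p(p-1)\g^2/2+\eta},\qquad
 \E\,\Pi_{N,2N}(t)^2\le C.
\end{equation}

\subsection{Adding one dyadic block}
The following estimate is the core of the paper.

\begin{lemma}\label{lem:block}
Let $N\ge1$, $\g\in[0,\g_1]$, and let $\rho\in L^2[0,1]$ be deterministic and
complex valued. Then
\[
 \E\max_{N\le n\le2N}\Big|\int\rho\,(\Pi_{N,n}-1)\Big|^2\le\frac CN\|\rho\|_2^2,
 \qquad \sup_t\,\E\max_{N\le n\le2N}\Pi_{N,n}(t)^2\le C .
\]
\end{lemma}

\begin{proof}
The periodic function $R_x=P_x-1-\ip{x}{\e}$ has integral zero, and
\[
 R_x''=(P_x-1)\ip{x}{\e''}+P_x\ip{x}{\e'}^2=O\big(|x|^2e^{|x|}\big).
\]
So $|\widehat{R_x}(l)|\le C|x|^2e^{|x|}l^{-2}$ for $l\ne0$. By
\eqref{eq:basic}, for $N<k\le2N$ we can write
\begin{equation}\label{eq:alpha}
 u_k(t):=P_{x_k}(kt)-1=\sum_{l\ne0}\alpha_{k,l}e^{2\pi ilkt},\qquad
 |\E\alpha_{k,l}|\le\frac C{Nl^2},\qquad \E|\alpha_{k,l}|^2\le\frac C{Nl^4}.
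\end{equation}
Put $z_n(t)=\E\,\Pi_{N,n}(t)$ and $Z_n=\Pi_{N,n}/z_n$. For each $t$, the process
$(Z_n(t))_{N\le n\le2N}$ is a martingale started at $1$.

\textbf{Bounding the mean.} We have $|\E u_k|\le C/N$ by \eqref{eq:alpha}, and
$1+\E u_k\ge e^{-2\E|x_k|}\ge1/C$ by Jensen's inequality. Therefore
$\log z_n=\sum_{N<k\le n}\E u_k+O(1/N)$, and $1/C\le z_n\le C$. With
\eqref{eq:mom} and Doob's inequality this gives $\E\max_nZ_n(t)^2\le C$, and so
the second assertion. For fixed $l$ the frequencies $lk$ are distinct, so
\[
 \|z_n-1\|_2\le C\sum_{l\ne0}\Big(\sum_{N<k\le n}|\E\alpha_{k,l}|^2\Big)^{1/2}
 +\frac CN\le\frac C{\sqrt N}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mean}
 \E\max_n\Big|\int\rho\,(\Pi_{N,n}-Z_n)\Big|^2
 \le\frac CN\,\E\big\|\rho\max_nZ_n\big\|_2^2\le\frac CN\|\rho\|_2^2 .
\end{equation}

\textbf{Bounding the martingale.} We have $Z_k-Z_{k-1}=Z_{k-1}(u_k+r_k)$, where
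\[
 r_k=-(1+u_k)\frac{\E u_k}{1+\E u_k},\qquad \E\,r_k(t)^2\le CN^{-2}.
\]
As $r_k$ is independent of $Z_{k-1}$, we get
$\E|\int\rho Z_{k-1}r_k|^2\le CN^{-2}\|\rho\|_2^2$. For the main term, the
Cauchy--Schwarz inequality in $l$, independence and \eqref{eq:alpha} give
\[
 \E\Big|\int\rho Z_{k-1}u_k\Big|^2
 \le\frac CN\sum_{l\ne0}l^{-2}\,\E\big|\widehat{\rho Z_{k-1}}(-lk)\big|^2
 \le\frac CN\sum_{l\ne0}l^{-2}\,\E\big|\widehat{\rho Z_{2N}}(-lk)\big|^2 .
\]
The last step holds because every Fourier coefficient of $\rho Z_n$ is a
martingale in $n$. The function $\rho Z_{2N}$ does not depend on $k$, so by
Parseval's identity the sum of the right side over $k$ is at most
$CN^{-1}\E\|\rho Z_{2N}\|_2^2\le CN^{-1}\|\rho\|_2^2$. Orthogonality of
martingale increments and Doob's inequality now yield
$\E\max_n|\int\rho(Z_n-1)|^2\le CN^{-1}\|\rho\|_2^2$. Together with
\eqref{eq:mean} this proves the lemma.
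\end{proof}

\subsection{Dependence on the parameter}
The next lemma turns a polynomial bound for each $\g$ into a uniform one.

\begin{lemma}\label{lem:lip}
Let $N\ge1$ and $0\le M\le N$. There is a random variable $\cL$, with
$\E\cL\le C_\eta N^\eta$ for every $\eta>0$, such that the maps
$\g\mapsto\Pi^\g_{M,n}$, $N\le n\le2N$, are $\cL$-Lipschitz from $[0,\g_1]$ to
$L^1[0,1]$. Consequently, if $F\ge0$ is a random $2\cL$-Lipschitz function on
$[0,\g_1]$ with $\sup_\g\E F(\g)\le CN^{-\delta}$ for some $\delta>0$, then
$\E\sup_\g F(\g)\le C_\delta N^{-\delta/4}$.
\end{lemma}

\begin{proof}
By convexity, $0\le\partial_\g\Lambda(\g x)\le\Lambda(3x)$ for $\g\in[0,2]$.
Hence
\[
 |\partial_\g\log\Pi^\g_{M,n}(t)|\le D(t):=
 \max_{M\le j\le2N}|S_{j,c}(t)-S_{M,c}(t)|+\sum_{k\le2N}\Lambda(3c_k/\sqrt k).
\]
The last bound in \eqref{eq:basic}, integrated over $s$, gives
$\E e^{\Lambda(3c_k/\sqrt k)}\le1+C/k$. We use the same bound for the partial
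sums, and bound the exponential of the maximum by a sum. This yields
$\E e^{D(t)/2}\le(2N)^C$, and so $\|D(t)\|_{L^r(\P)}\le C_r\log(2N)$ for all
$r<\infty$.

Let $\Pi^*_\g=\max_{N\le n\le2N}\Pi^\g_{M,n}$. The products equal $1$ at $\g=0$,
so $\sup_\g\Pi^*_\g\le1+D\int_0^{\g_1}\Pi^*_\g\,d\g$. We may therefore take
\[
 \cL=\int_0^1\Big(D(t)+D(t)^2\int_0^{\g_1}\Pi_\g^*(t)\,d\g\Big)dt.
\]
By independence, \eqref{eq:mom} and Lemma \ref{lem:block}, we have
$\E\,\Pi^*_\g(t)^p\le C_\eta N^{p(p-1)+\eta}$ for $p\in[1,2]$. H\"older's
inequality with $p$ close to $1$ gives the bound on $\E\cL$. For the last
assertion, use $\sup_\g F\le h^{-1}\int_0^{\g_1}F\,d\g+2h\cL$ with
$h=N^{-\delta/2}$.
\end{proof}

\subsection{A polynomial rate of convergence}

\begin{proposition}\label{prop:rate}
There is $\kappa=\kappa(\g_1)>0$ with the following property. Let $N\ge1$ and
$0\le M\le N$. Let $f:[0,1]\to[-1,1]$ be a random measurable function such that
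$(f,c_1,\dots,c_N)$ is independent of $(c_k)_{k>N}$. Then
\[
 \E\sup_\g\,\sup_{n\ge N}\Big|\int f\,\big(\Pi^\g_{M,n}-\Pi^\g_{M,N}\big)\Big|
 \le CN^{-\kappa}.
\]
\end{proposition}

\begin{proof}
Fix $\g$, and split $\Pi=\Pi_{M,N}$ into $\Pi^{\le}=\Pi\1_{\Pi\le N}$ and
$\Pi^>=\Pi\1_{\Pi>N}$. Choose $p\in(1,2)$ with $p\g_1^2<2$. Then
$1-p+p(p-1)\g_1^2/2<0$, so by \eqref{eq:mom} there is $\kappa_0\in(0,1)$ with
\begin{equation}\label{eq:split}
 N^{-1}\E\|\Pi^\le\|_2^2+\E\|\Pi^>\|_1\le N^{1-p}\int\E\,\Pi^p\le CN^{-2\kappa_0}.
\end{equation}
Let $F(\g)=\max_{N\le n\le2N}|\int f\,\Pi\,(\Pi_{N,n}-1)|$, and condition on
$(f,c_1,\dots,c_N)$. We apply the first bound of Lemma \ref{lem:block} to
$\rho=f\Pi^\le$, and use the second for the contribution of $\Pi^>$. This gives
\[
 \E F(\g)\le CN^{-1/2}\E\|\Pi^\le\|_2+C\E\|\Pi^>\|_1\le CN^{-\kappa_0}.
\]
By Lemma \ref{lem:lip}, $\E\sup_\g F(\g)\le CN^{-\kappa_0/4}$. The independence
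hypothesis remains true when $N$ is replaced by $2^jN$, so we may sum these
bounds over $j\ge0$.
\end{proof}

\begin{corollary}\label{cor:limit}
For each $c$ in the family, almost surely, for all $\g\in[0,\sqrt2)$ the measures
$\Pi_n^{\g,c}\,dt$ converge weakly to a finite measure $\Pi^{\g,c}_\infty$ of
full support. Moreover,
\begin{equation}\label{eq:mass}
 \E\sup_\g\sup_n\int\Pi^{\g,c}_n\le C.
\end{equation}
\end{corollary}

\begin{proof}
For fixed $M$ and continuous $f$, the quantity
$\sup_\g\sup_{n,n'\ge N}|\int f(\Pi_{M,n}-\Pi_{M,n'})|$ decreases in $N$ and its
expectation tends to zero. So it tends to zero almost surely. Taking $f$ in a
countable dense subset of $C[0,1]$ containing $1$, we obtain weak limits
$\Pi^\g_{M,\infty}$ for all $M$ and $\g$. Since $\int\Pi_1=1$, the case $M=0$,
$N=1$, $f=1$ of Proposition \ref{prop:rate} gives \eqref{eq:mass}.

Now let $f\ge0$ be continuous and non-zero. The case $M=N$ shows that
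$\sup_\g|\Pi^\g_{M,\infty}(f)-\int f|\to0$ in $L^1(\P)$ as $M\to\infty$. So
almost surely there is an $M$ with $\Pi^\g_{M,\infty}(f)>0$ for all
$\g\le\g_1$. Since $\Pi^\g_\infty=\Pi^\g_M\,\Pi^\g_{M,\infty}$ and $\Pi^\g_M>0$,
we get $\Pi^\g_\infty(f)>0$. Use one such $f$ supported in each rational
interval.
\end{proof}

\subsection{Returning to the deterministic normalization}

\begin{lemma}\label{lem:norm}
Suppose the $c_k$ are independent and $\sum_kk^{-2}\E|c_k|^4<\infty$. Then almost
surely the series
\[
 \sum_k\Big(\Lambda(\g c_k/\sqrt k)-\frac{\g^2\,\E|c_k|^2}{4k}\Big)
\]
converges uniformly in $\g\in[0,2]$.
\end{lemma}

\begin{proof}
The series $\sum_k(|c_k|^2-\E|c_k|^2)/k$ has independent centered terms with
summable variances, and $\sum_k|c_k|^4/k^2$ has finite mean. Both converge almost
surely, and the last bound in \eqref{eq:Lam} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
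Let $\bar a_k^{(i)}=a_k^{(i)}\1\{|a_k^{(i)}|\le\sqrt k\}$. Since
$\sum_k\P(\xi^2>k)<\infty$, almost surely $\bar a_k=a_k$ for all large $k$. By
\eqref{eq:two} and dominated convergence,
\[
 \sqrt k\,\big|\E[\xi;\xi^2\le k]\big|\le\E[\xi^2;\xi^2>k]\to0,\qquad
 k^{-1/2}\E[|\xi|^3;\xi^2\le k]\to0 .
\]
As $|\bar a_k|\le\sqrt{2k}$, the sequence $\bar a$ is admissible. Also
$\sum_kk^{-2}\E[\xi^4;\xi^2\le k]\le C\E\xi^2$, so Lemma \ref{lem:norm} applies to
$\bar a$, and $\sum_{k\le n}\E|\bar a_k|^2/(4k)=V_n/2$. Hence, almost surely and
for all $\g\in(0,\sqrt2)$, the density of $\mu_{n,\g,a}$ divided by
$\Pi_n^{\g,\bar a}$ converges uniformly to a positive continuous function. The
theorem follows from Corollary \ref{cor:limit}.
\end{proof}

The sequence $g$ is itself admissible and satisfies the hypothesis of Lemma
\ref{lem:norm}. So we have also shown that almost surely, for all
$\g\in(0,\sqrt2)$,
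\begin{equation}\label{eq:equiv}
 \mu_{\g,a}\sim\Pi_\infty^{\g,\bar a},\qquad
 \mu_{\g,g}\text{ is a positive multiple of }\Pi_\infty^{\g,g}.
\end{equation}

\section{Absolute continuity: Proof of Theorem \ref{thm:main}(i)}\label{sec:ac}

We pass from $\bar a$ to a sequence $b$ with $|b_k|\le k^{o(1)}$, and then from
$b$ to $g$. Both steps use the following criterion, proved in the Appendix.

\begin{lemma}\label{lem:crit}
Let $p_n,q_n$ be positive continuous functions on $[0,1]$ such that $p_n\,dt$ and
$q_n\,dt$ converge weakly to finite measures $\mu$ and $\nu$. Then $\mu\ll\nu$
provided that
\[
 \inf_M\ \liminf_{n\to\infty}\int\Big(p_n-\frac{p_M}{q_M}\,q_n\Big)_+=0 .
\]
\end{lemma}

\subsection{Perturbations of finite total variance}
The next result is in the spirit of Kakutani's theorem \cite{Kak}. For products
with uniform random phases, criteria of this type appear in \cite{KS,FM}.

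\begin{proposition}\label{prop:kak}
Let $c,c'$ be admissible, with the pairs $(c_k,c_k')$ independent. Suppose that
$\E|c_k-c'_k|^2\to0$ and $\sum_kk^{-1}\E|c_k-c_k'|^2<\infty$. Then almost surely
$\Pi_\infty^{\g,c}\sim\Pi_\infty^{\g,c'}$ for all $\g\in(0,\sqrt2)$.
\end{proposition}

\begin{proof}
The sequence $c''=(c+c')/2$ is admissible: the second term in \eqref{eq:adm}
tends to zero because $\E|c''_k-c_k|^2\to0$, and the other two by convexity. For
$n\ge M\ge1$ put
\[
 U=\Pi_M^{\g,c}\,\Pi_{M,n}^{\g,c},\qquad
 U'=\Pi_M^{\g,c}\,\Pi_{M,n}^{\g,c'},\qquad
 U''=\Pi_M^{\g,c}\,\Pi_{M,n}^{\g,c''}.
\]
Apply Proposition \ref{prop:rate} to the spliced sequences. It shows that the
integrals of $U,U',U''$ all lie within $\varepsilon_M$ of $\int\Pi_M^{\g,c}$, for
all $n\ge M$ and $\g\le\g_1$, where $\E\varepsilon_M\le CM^{-\kappa}$.

Since $\nabla^2\Lambda\preceq I$, we have
$\sqrt{P_xP_y}\ge e^{-|x-y|^2/8}P_{(x+y)/2}$. Thus
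$\sqrt{UU'}\ge(1-\sigma_M)U''$ with $\sigma_M=\sum_{k>M}|c_k-c'_k|^2/k$, and
\[
 \int\big(\sqrt U-\sqrt{U'}\big)^2\le\int(U+U'-2U'')+2\sigma_M\int U''
 \le4\varepsilon_M+2\sigma_M\int U''.
\]
Almost surely, $\varepsilon_M$ and $\sigma_M$ tend to zero along $M=2^j$, and the
three integrals stay bounded by \eqref{eq:mass}. The Cauchy--Schwarz inequality
then gives $\sup_\g\sup_{n\ge M}\int|U-U'|\to0$ along these $M$. Lemma
\ref{lem:crit}, with $p_n=\Pi_n^{\g,c}$ and $q_n=\Pi_n^{\g,c'}$, yields
$\Pi_\infty^{\g,c}\ll\Pi_\infty^{\g,c'}$. Finally, exchange $c$ and $c'$.
\end{proof}

\subsection{Truncating at a sub-polynomial height}
Assume from now on that $\E[\xi^2\log_+|\xi|]<\infty$. Then
$\sum_m\E[\xi^2;|\xi|>2^{m/j}]<\infty$ for each $j\ge1$. Choose
$m_1<m_2<\cdots$ with $m_j\ge j^2$, such that the terms with $m\ge m_j$ of the
$j$th series sum to at most $2^{-j}$. Set $L_m=2^{m/j}$ for $m_j\le m<m_{j+1}$,
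and $L_m=1$ for $0\le m<m_1$. Then
\begin{equation}\label{eq:L}
 L_m\to\infty,\qquad\log L_m=o(m),\qquad\sum_m\E[\xi^2;|\xi|>L_m]<\infty .
\end{equation}
After increasing finitely many $L_m$, we may assume that $\xi\1_{|\xi|\le L_m}$
always has variance at least $1/4$. Let $\psi_m(\xi)$ be this variable, centered
and scaled to have variance one. Then
\[
 |\psi_m|\le4L_m,\qquad\E(\xi-\psi_m(\xi))^2\le4\,\E[\xi^2;|\xi|>L_m].
\]
Define $b_k^{(i)}=\psi_m(a_k^{(i)})$ for $2^m<k\le2^{m+1}$, and
$b_1^{(i)}=\psi_0(a_1^{(i)})$. The coordinates of $b$ are independent, with mean
zero and variance one, and $|b_k|\le Ck^{1/10}$. So $b$ is admissible and
satisfies the hypothesis of Lemma \ref{lem:norm}. The moment assumption also
gives $\sum_kk^{-1}\E[\xi^2;\xi^2>k]<\infty$. Combined with \eqref{eq:L}, this
shows that Proposition \ref{prop:kak} applies to $\bar a$ and $b$. Hence almost
surely
\begin{equation}\label{eq:ab}
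 \Pi_\infty^{\g,\bar a}\sim\Pi_\infty^{\g,b}\qquad\text{for all }\g\in(0,\sqrt2).
\end{equation}

\subsection{A central limit theorem for low rank quadratic costs}
We need a Gaussian coupling whose dependence on the size of the variables is
explicit. The construction below is that of \cite[Section 2]{BG}, which builds on
\cite{EMZ}. Because our cost is quadratic, it can be analyzed using only the
Powers--St{\o}rmer inequality \cite{PS}: for positive semi-definite matrices
$X,Y$,
\begin{equation}\label{eq:PS}
 \|X^{1/2}-Y^{1/2}\|_{\mathrm{HS}}^2\le\operatorname{tr}|X-Y| .
\end{equation}

\begin{lemma}\label{lem:clt}
Let $\beta\in\R^n$ have i.i.d.\ coordinates of mean zero and variance one, bounded
in absolute value by $L$. Let $A$ be a positive semi-definite $n\times n$ matrix.
There is a coupling of $\beta$ with a standard Gaussian vector $G$, depending
measurably on $A$, such that
\[
 \E\ip{\beta-G}{A(\beta-G)}\le
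 CL^2\Big(\operatorname{rank}(A)\sum_jA_{jj}^2\Big)^{1/2},
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion in $\R^n$. By Skorokhod embedding we may take
$\beta_j=B^j_{\tau_j}$, where the pairs $(B^j,\tau_j)$ are i.i.d.\ and
$\E\tau_j=1$. The stopped martingales are uniformly integrable, hence bounded by
$L$. So $\tau_j$ is at most the exit time of $(-2L,2L)$, and $p_s=\P(\tau_j>s)$
satisfies
\[
 \int_0^\infty p_s\,ds=1,\qquad\int_0^\infty\sqrt{p_s}\,ds\le CL^2.
\]
Let $D_s$ be the diagonal matrix with entries $\1_{s<\tau_j}$. Take a polar
decomposition $A^{1/2}D_s=\Gamma_sO_s$, where
$\Gamma_s=(A^{1/2}D_sA^{1/2})^{1/2}$ and $O_s$ is orthogonal and a Borel function
of $(A,D_s)$. By L\'evy's characterization, $W_s=\int_0^sO_r\,dB_r$ is a Brownian
motion. Hence $G=\int_0^\infty\sqrt{p_s}\,dW_s$ is standard Gaussian. It depends
measurably on $A$, since $D_s$ takes only finitely many values.

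We have $A^{1/2}\beta=\int_0^\infty\Gamma_s\,dW_s$. It\^o's isometry and
\eqref{eq:PS} give
\[
 \E|A^{1/2}(\beta-G)|^2
 =\int_0^\infty\E\|\Gamma_s-(p_sA)^{1/2}\|_{\mathrm{HS}}^2\,ds
 \le\int_0^\infty\E\operatorname{tr}|\Gamma_s^2-p_sA|\,ds .
\]
If $v_j$ are the columns of $A^{1/2}$, then $|v_j|^2=A_{jj}$ and
$\Gamma_s^2-p_sA=\sum_j(\1_{s<\tau_j}-p_s)v_jv_j^T$. This matrix has rank at most
$\operatorname{rank}(A)$. By independence, its squared Hilbert--Schmidt norm has
mean at most $p_s\sum_jA_{jj}^2$. So the last integrand is at most
$(p_s\operatorname{rank}(A)\sum_jA_{jj}^2)^{1/2}$, and the lemma follows.
\end{proof}

\subsection{One coupling for all parameters}\label{sec:coupling}
In the rest of this section $N=2^m$ and $c\in\{b,g\}$. Put
\[
 \rho_m^{\g,c}=N^{-\g^2/2}e^{\g S_{N,c}},\qquad X_m^c=S_{2N,c}-S_{N,c},\qquad
 \Delta_m=X_m^b-X_m^g .
\]
Let $Y=\sum_kk^{-1/2}\ip{c_k}{v_k}$ be a finite sum, with deterministic vectors
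satisfying $|v_k|\le4$. Then
\begin{equation}\label{eq:lap}
 \E e^Y\le Ce^{\operatorname{Var}(Y)/2}.
\end{equation}
Indeed, for $c=b$ the $k$th term has log-Laplace transform at most
$|v_k|^2/(2k)+Ck^{-6/5}$.

Define $\theta_m>0$ by
\begin{equation}\label{eq:theta}
 N^{\theta_m^2/8}=L_m^2m^6 .
\end{equation}
By \eqref{eq:L}, $\theta_m\to0$. Fix $m_0\ge2$ such that $\theta_m\le1/2$ for
$m\ge m_0$. At level $m$ we use the mesh of multiples of $1/(m^3N)$ in $[0,1]$,
and write $[t]$ for $t$ rounded down to the mesh. Define the set of thick points
and the weight by
\[
 T_m=\Big\{v\text{ in the mesh}:\max_{c\in\{b,g\}}S_{N,c}(v)\ge\theta_m\log N\Big\},
 \qquad
 w_m=\sum_{c\in\{b,g\}}\ \sum_{\g\in\frac1m\Z\cap[2\theta_m,2]}\rho_m^{\g,c}.
\]
Both are measurable with respect to $\cF_m=\sigma(b_k,g_k:k\le2^m)$.

We now define the coupling. For $k\le2^{m_0}$, sample the $b_k$ and $g_k$
independently. For $m\ge m_0$, conditionally on $\cF_m$, sample
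$(b_k,g_k)_{N<k\le2N}$ according to Lemma \ref{lem:clt}, with $A$ the matrix of
the quadratic form
\begin{equation}\label{eq:form}
 (y_k)_{N<k\le2N}\longmapsto\int_0^1w_m(t)\,\1_{[t]\in T_m}
 \Big(\sum_{N<k\le2N}\frac{\ip{y_k}{\e(k[t])}}{\sqrt k}\Big)^2dt
\end{equation}
on $\R^{2N}$. Given $\cF_m$, each of the two new blocks has its prescribed law.
Hence $b$ and $g$ have the correct laws and, for each $c\in\{b,g\}$, the sequence
$(c_k)_{k>2^m}$ is independent of $\cF_m$.

\begin{lemma}\label{lem:sum}
For $c\in\{b,g\}$ let $J_m^c=\int w_m\,e^{2|X_m^c|}\,|\Delta_m|$. Then
$\sum_{m\ge m_0}J_m^c<\infty$ almost surely.
\end{lemma}

\begin{proof}
Write $\theta=\theta_m$. By \eqref{eq:lap} and Markov's inequality,
$\E w_m(t)\le Cm$ and $\E|T_m|\le Cm^3N^{1-\theta^2/2}$. So the event
$\Omega_m=\{|T_m|\le N^{1-\theta^2/4}\}\in\cF_m$ fails with probability at most
$Cm^3N^{-\theta^2/4}\le Cm^{-9}$. We claim that
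\begin{equation}\label{eq:cost}
 \E\Big[\1_{\Omega_m}\int w_m\Delta_m^2\Big]\le Cm^{-5}.
\end{equation}

\textbf{Rounding.} Given $\cF_m$, the variable $X^c_m(t)-X^c_m([t])$ has second
moment at most $Cm^{-6}$ for each $c$. So
$\E\int w_m(t)(\Delta_m(t)-\Delta_m([t]))^2dt\le Cm^{-5}$, and it suffices to
prove \eqref{eq:cost} with $\Delta_m([t])$ in place of $\Delta_m(t)$.

\textbf{Thick points.} The form \eqref{eq:form} has rank at most $|T_m|$, and its
diagonal entries are at most $N^{-1}\int w_m$. On $\Omega_m$, Lemma \ref{lem:clt}
and \eqref{eq:theta} bound the conditional mean of the contribution of
$\{[t]\in T_m\}$ by
\[
 CL_m^2\Big(\frac{|T_m|}N\Big)^{1/2}\int w_m\le Cm^{-6}\int w_m .
\]
The right side has expectation at most $Cm^{-5}$.

\textbf{The remaining points.} Let $\g\in[2\theta,2]$. The variance of
$\g S_{N,c}(t)-\theta S_{N,c}([t])$ is at most $(\g-\theta)^2\log N+C$. So by
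\eqref{eq:lap},
\[
 \E\big[\rho_m^{\g,c}(t)\1_{[t]\notin T_m}\big]
 \le N^{\theta^2-\g^2/2}\,\E e^{\g S_{N,c}(t)-\theta S_{N,c}([t])}
 \le CN^{-\g\theta+3\theta^2/2}\le CN^{-\theta^2/2}.
\]
Since $\E[\Delta_m([t])^2\mid\cF_m]\le C$, these points contribute at most
$CmN^{-\theta^2/2}\le Cm^{-5}$. This proves \eqref{eq:cost}.

By independence and \eqref{eq:lap}, $\E\int w_me^{4|X_m^c|}\le Cm$. The
Cauchy--Schwarz inequality and \eqref{eq:cost} therefore give
$\E[\1_{\Omega_m}J_m^c]\le Cm^{-2}$. The lemma follows, because almost surely
$\Omega_m$ holds for all large $m$.
\end{proof}

\subsection{Conclusion of the proof}
Let $f_m=\min(1,|\Delta_m|)$, which is $\cF_{m+1}$-measurable. By Proposition
\ref{prop:rate}, the variables
\[
 R_m^c=\sup_\g\,\sup_{n>m}\Big|\int f_m\,
 \big(\Pi^{\g,c}_{2^n}-\Pi^{\g,c}_{2^{m+1}}\big)\Big|
\]
have summable expectations. Fix an outcome for which, for both choices of $c$, we
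have $\sum_m(J_m^c+R_m^c)<\infty$ and the conclusions of Corollary
\ref{cor:limit} and Lemma \ref{lem:norm} hold. The rest of the argument is
deterministic and applies to every $\g\in(0,\g_1]$.

By Lemma \ref{lem:norm}, the ratio $\rho_m^{\g,c}/\Pi_{2^m}^{\g,c}$, which does
not depend on $t$, has a finite positive limit. For large $m$, the parameter $\g$
lies between two consecutive points $\g_\pm$ of $\frac1m\Z\cap[2\theta_m,2]$.
Since $e^{\g x}\le e^{\g_-x}+e^{\g_+x}$ and $N^{(\g_\pm^2-\g^2)/2}\le4$, we get
$\rho_m^{\g,c}\le4w_m$, and hence $\rho_{m+1}^{\g,c}\le4w_me^{2|X_m^c|}$. So there
is $K=K(\g)$ such that
\[
 \int f_m\,\rho_n^{\g,c}\le K(J_m^c+R_m^c)\qquad
 \text{for all large $m$ and all $n>m$.}
\]
Using $(1-e^{-x})_+\le\min(1,|x|)$, we obtain for large $M$ and all $n>M$
\[
 \int\Big(\rho_n^{\g,b}-\frac{\rho_M^{\g,b}}{\rho_M^{\g,g}}\,\rho_n^{\g,g}\Big)_+
 =\int\rho_n^{\g,b}\Big(1-e^{-\g\sum_{M\le m<n}\Delta_m}\Big)_+
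 \le2K\sum_{m\ge M}(J_m^b+R_m^b).
\]
The right side tends to zero as $M\to\infty$. Lemma \ref{lem:crit} gives
$\Pi^{\g,b}_\infty\ll\Pi^{\g,g}_\infty$, and the reverse relation follows by
exchanging $b$ and $g$.

Finally, $b$ is a function of $a$. So we couple $a$ and $g$ by sampling $a$, and
then sampling $g$ from its conditional law given $b$. This coupling does not
depend on $\g_1$. By \eqref{eq:equiv} and \eqref{eq:ab}, it has the property
stated in Theorem \ref{thm:main}(i). \qed

\section{Singularity: Proof of Theorem \ref{thm:main}(ii)}\label{sec:sing}

We need only one property of the Gaussian chaos.

\begin{lemma}\label{lem:decay}
Almost surely, $\mu_{\g,g}$ has polynomial Fourier decay for all
$\g\in(0,\sqrt2)$.
\end{lemma}

For fixed $\g$ much more precise results are known; see Garban and Vargas
\cite{GV} and Lin, Qiu and Tan \cite{LQT}. Since we need all $\g$ at once, we give
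a short proof in the Appendix.

By this lemma, it suffices to construct the set described in Theorem
\ref{thm:main}(ii). We separate the measures by the growth of a trigonometric
series, as in the classical proof of singularity for Riesz products \cite{Pey}.
Assume \eqref{eq:two} and $\E[\xi^2\log_+|\xi|]=\infty$.

\subsection{The series of large coefficients}
Fix $\delta\in(0,1/3)$ and define
\[
 h_k^{(i)}=a_k^{(i)}\1\{k^{1/2-\delta}<|a_k^{(i)}|\le\sqrt k\},\qquad
 \tilde h_k=h_k-\E h_k,\qquad H_n=S_{n,\tilde h},\qquad
 s_n=\sum_{k\le n}\frac{\E|h_k|^2}k .
\]
Since $\E\xi^2=1$,
\begin{equation}\label{eq:sparse}
 \E|h_k|\le2k^{-1/2+\delta},\qquad\E|h_k|^2\to0 .
\end{equation}
On the other hand,
\[
 \lim_ns_n=2\,\E\Big[\xi^2\sum_{\xi^2\le k<|\xi|^{2/(1-2\delta)}}\frac1k\Big]=\infty,
\]
because the inner sum is of order $\log|\xi|$ for large $|\xi|$. Choose a
deterministic increasing sequence $n_j$ with $s_{n_j}\ge j^2$, and let
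\[
 E_\delta=\Big\{t\in[0,1]:\liminf_{j\to\infty}\frac{H_{n_j}(t)}{s_{n_j}}>0\Big\}.
\]

\subsection{The drift under the non-Gaussian chaos}

\begin{lemma}\label{lem:carry}
Almost surely, $E_\delta$ carries $\mu_{\g,a}$ for all $\g\in(0,\sqrt2)$.
\end{lemma}

\begin{proof}
Let $y_k=\bar a_k-h_k$ and $c'_k=\bar a_k-\tilde h_k=y_k+\E h_k$. By
\eqref{eq:sparse},
\[
 \E c_k'=\E\bar a_k,\qquad\E|c_k'-\bar a_k|^2\to0,\qquad|c'_k|\le|\bar a_k|+2 .
\]
So $c'$ is admissible and satisfies the hypothesis of Lemma \ref{lem:norm}. We
have $\ip{y_k}{h_k}=0$, and both $\E y_k$ and $\E h_k$ are $O(k^{-1/2+\delta})$.
Thus $\E|\bar a_k|^2-\E|c_k'|^2=\E|h_k|^2+O(k^{-1+2\delta})$. Lemma
\ref{lem:norm}, applied to $\bar a$ and to $c'$, shows that almost surely
\[
 \ell_n(\g):=\sum_{k\le n}\big(\Lambda(\g\bar a_k/\sqrt k)
 -\Lambda(\g c'_k/\sqrt k)\big)\ge\frac{\g^2s_n}4-K
 \qquad\text{for all $n$ and $\g\le\g_1$}.
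\]
Let $c^{(n)}=(c'_1,\dots,c'_n,\bar a_{n+1},\bar a_{n+2},\dots)$. By the
definition of the products,
\[
 e^{-\g H_n}\,\Pi_\infty^{\g,\bar a}=e^{-\ell_n(\g)}\,\Pi_\infty^{\g,c^{(n)}} .
\]
The sequences $c^{(n)}$ form an admissible family. So by \eqref{eq:mass}, the
variables $W_n=\sup_\g\Pi_\infty^{\g,c^{(n)}}([0,1])$ have bounded expectations,
and almost surely $W_{n_j}\le j^2$ for large $j$. Markov's inequality gives
\[
 \Pi_\infty^{\g,\bar a}\{H_n\le\g s_n/8\}\le e^{K-\g^2s_n/8}\,W_n .
\]
The right side is summable along $n_j$ for every $\g\in(0,\g_1]$. By the
Borel--Cantelli lemma, $\liminf_jH_{n_j}(t)/s_{n_j}\ge\g/8$ for
$\Pi_\infty^{\g,\bar a}$-almost every $t$. Now use \eqref{eq:equiv}.
\end{proof}

\subsection{No drift under Fourier decay}

\begin{lemma}\label{lem:null}
Almost surely, $\nu(E_\delta)=0$ for every finite measure $\nu$ with
$\widehat\nu(q)=O(|q|^{-3\delta})$.
\end{lemma}

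\begin{proof}
The product of the $k$th and $l$th terms of $H_n$ involves only the frequencies
$\pm k\pm l$. Hence, for every such $\nu$,
\[
 \int H_n^2\,d\nu\le C_\nu Q_n,\qquad
 Q_n=\sum_{k,l\le n}\frac{|\tilde h_k||\tilde h_l|}{\sqrt{kl}}\,(1+|k-l|)^{-3\delta}.
\]
The variable $Q_n$ does not depend on $\nu$. By independence and
\eqref{eq:sparse},
\begin{equation}\label{eq:Q}
 \E Q_n\le s_n+C\sum_kk^{-1+\delta}\sum_{l<k}l^{-1+\delta}(k-l)^{-3\delta}
 \le s_n+C\sum_kk^{-1-\delta}\le s_n+C .
\end{equation}
So almost surely $\sum_jQ_{n_j}/s_{n_j}^2<\infty$. On this event, for every $\nu$
as above, $\sum_j(H_{n_j}/s_{n_j})^2$ is $\nu$-integrable. Therefore
$H_{n_j}/s_{n_j}\to0$ $\nu$-almost everywhere.
\end{proof}

By the last two lemmas, the set $\bigcap_{r\ge4}E_{1/r}$ almost surely carries
every $\mu_{\g,a}$ and is null for every measure with polynomial Fourier decay.
This statement concerns $a$ alone, and Lemma \ref{lem:decay} concerns $g$ alone.
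So both hold almost surely under any coupling, which proves Theorem
\ref{thm:main}(ii). \qed

\subsection{Infinite variance}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
Suppose that the measures converge to $\nu$, with $\widehat\nu(q)\to0$ almost
surely. Let $\nu_k$ be the probability measure proportional to
$e^{-\g\ip{a_k}{\e(kt)}/\sqrt k}\,\nu(dt)$. It is the limit of the measures with
the $k$th term deleted, so it is independent of $a_k$.

Cut $[0,1)$ into six equal intervals $I_i$. Call a probability measure
\emph{$k$-balanced} if each set $\{t:kt\bmod1\in I_i\}$ has mass in
$[1/12,1/3]$. By Weyl's criterion, the $\nu$-masses of these sets tend to $1/6$
almost surely. In particular, $\nu$ is $k$-balanced for all large $k$. Since
$a_k/\sqrt k\to0$ in probability, the probability $\varepsilon_k$ that $\nu_k$ is
not $k$-balanced tends to zero.

Let $A_k=\{\g|a_k|\ge3\sqrt k\}$. We have $\ip{a_k}{\e(s)}\ge|a_k|/2$ throughout
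one of the $I_i$, and $\ip{a_k}{\e(s)}\le-|a_k|/2$ throughout another. If $A_k$
occurs and $\nu_k$ is $k$-balanced, the two corresponding $\nu$-masses have ratio
at least $e^3/4>4$, so $\nu$ is not $k$-balanced.

The events $A_k$ are independent, and $\sum_k\P(A_k)=\infty$ because
$\E\xi^2=\infty$. Take a block $J$ of consecutive integers, arbitrarily far out,
with $1\le\sum_{k\in J}\P(A_k)\le2$. Then $\nu$ fails to be $k$-balanced for some
$k\in J$ with probability at least
\[
 \P\Big(\bigcup_{k\in J}A_k\Big)-\sum_{k\in J}\P(A_k)\,\varepsilon_k
 \ge1-e^{-1}-2\max_{k\in J}\varepsilon_k .
\]
This contradicts the fact that $\nu$ is almost surely $k$-balanced for all large
$k$.

For the last assertion, use Lemma \ref{lem:decay}. The property
$\widehat\nu(q)\to0$ passes to absolutely continuous measures, as one sees by
approximating the density by trigonometric polynomials.
\end{proof}

\subsection{Higher dimensional tori}\label{sec:dim}
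Let $\omega_1,\omega_2,\dots$ list one vector from each pair $\pm\omega$ in
$\Z^d\setminus\{0\}$, in order of non-decreasing length, so that
$|\omega_k|\asymp k^{1/d}$. Put
\[
 S_{n,c}(t)=\sum_{k\le n}k^{-1/2}\ip{c_k}{\e(\omega_k\cdot t)},\qquad t\in[0,1]^d .
\]
The frequencies of length at most $R$ contribute variance $d\log R+O(1)$, so in
this normalization the sub-critical range is again $(0,\sqrt2)$. Theorems
\ref{thm:exist} and \ref{thm:main} hold for this series as stated. Apart from
writing $\omega_k\cdot t$ for $kt$, the proofs change only as follows.

\begin{itemize}
\item In Lemma \ref{lem:block} the frequencies $lk$ become $l\omega_k$. They are
still distinct for fixed $l\ne0$, and nothing else about them is used in Section
\ref{sec:exist}.
\item In Section \ref{sec:coupling}, take the cubic mesh of spacing
$1/\lceil m^3N^{1/d}\rceil$, which has at most $Cm^{3d}N$ points, and replace
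$m^6$ by $m^{6d}$ in \eqref{eq:theta}. The rounding errors are unchanged, and
$\Omega_m$ fails with probability at most $Cm^{-9d}$.
\item In the proof of Lemma \ref{lem:decay} there are $O(N^{2d})$ frequencies with
$|q|\le N^2$, so one takes $r=4d/\kappa_0$.
\item In Lemma \ref{lem:null}, assume $\widehat\nu(q)=O(|q|^{-3d\delta})$. The
off-diagonal terms in \eqref{eq:Q} are then bounded by a multiple of
\[
 \sum_{\omega\ne\omega'}(|\omega||\omega'|)^{-d(1-\delta)}|\omega-\omega'|^{-3d\delta}
 \le C\sum_\omega|\omega|^{-d-d\delta}<\infty,
\]
where the sums run over $\Z^d\setminus\{0\}$.
\end{itemize}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Let $\varepsilon_M$ be the limit inferior in the statement. For continuous
$f:[0,1]\to[0,1]$, weak convergence gives
\[
 \int f\,d\mu\le\int f\,\frac{p_M}{q_M}\,d\nu+\varepsilon_M .
\]
By approximation in $L^1(\mu+\nu)$, the same holds when $f$ is the indicator of a
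Borel set $E$. So $\nu(E)=0$ implies $\mu(E)\le\inf_M\varepsilon_M=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
By \eqref{eq:equiv} we may work with $\Pi_n=\Pi_n^{\g,g}$. We use the
Maurey--Pisier inequality \cite{Pis}: for a smooth integrable function $\Phi$ of
a standard Gaussian vector and $r\ge1$,
\begin{equation}\label{eq:MP}
 \|\Phi-\E\Phi\|_{L^r(\P)}\le C_r\big\||\nabla\Phi|\big\|_{L^r(\P)},
\end{equation}
where $C_r$ does not depend on the dimension.

Fix $\g\le\g_1$. Split $\Pi_N=\Pi^\le+\Pi^>$ as in \eqref{eq:split}, and put
$Y=\Pi_{N,2N}$. Condition on $g_1,\dots,g_N$, and view
$\Phi_q=\widehat{\Pi^\le Y}(q)$ as a function of $(g_k)_{N<k\le2N}$. Then
\[
 \nabla_{g_k}\Phi_q=\frac\g{\sqrt k}\int_0^1e^{-2\pi iqt}\,\Pi^\le(t)Y(t)
 \big(\e(kt)-\nabla\Lambda(x_k)\big)dt .
\]
By Bessel's inequality and \eqref{eq:Lam},
\[
 |\nabla\Phi_q|^2\le\frac CN\Big(1+\sum_{N<k\le2N}|x_k|^2\Big)\|\Pi^\le Y\|_2^2 .
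\]
Every moment of $\sum_{N<k\le2N}|x_k|^2$ and of
$Y(t)\le e^{\g(S_{2N,g}(t)-S_{N,g}(t))}$ is bounded uniformly in $N$ and $t$. By
the Cauchy--Schwarz and Minkowski inequalities, the right side of \eqref{eq:MP}
is therefore at most $C_rN^{-1/2}\|\Pi^\le\|_2$. By Lemma \ref{lem:block}, the
conditional mean of $\Phi_q$ is within $CN^{-1/2}\|\Pi^\le\|_2$ of
$\widehat{\Pi^\le}(q)$.

Let $F_N(\g)=\max_{|q|\le N^2}|\widehat{\Pi_{2N}}(q)-\widehat{\Pi_N}(q)|$. For
the contribution of $\Pi^\le$ we bound the maximum by an $\ell^r$ norm, with
$r=4/\kappa_0$. Then \eqref{eq:split} gives
\[
 \E F_N(\g)\le C_rN^{2/r-1/2}\,\E\|\Pi^\le\|_2+C\,\E\|\Pi^>\|_1\le CN^{-\kappa_0/2}.
\]
Lemma \ref{lem:lip} yields $\E\sup_\g F_N\le CN^{-\kappa_0/8}$. So almost surely
$\sup_\g F_N\le KN^{-\kappa_0/16}$ for all dyadic $N$.

Given $q\ne0$, choose a dyadic $N$ with $|q|\le N^2<4|q|$. By the law of large
numbers, $\|S_{N,g}'\|_\infty\le2\pi\sqrt N\sum_{k\le N}|g_k|\le KN^{3/2}$.
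Integration by parts and \eqref{eq:mass} then give
$|\widehat{\Pi_N}(q)|\le KN^{3/2}/|q|$. Hence, for all $\g\le\g_1$,
\[
 |\widehat{\Pi_\infty}(q)|\le|\widehat{\Pi_N}(q)|+\sum_{j\ge0}F_{2^jN}(\g)
 \le K\big(|q|^{-1/4}+|q|^{-\kappa_0/32}\big).\qedhere
\]
\end{proof}

\end{document}
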